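\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\ob}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Algebraic independence of characteristic leaves on hypersurfaces in holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
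\maketitle

\begin{abstract}
Let $Y$ be a smooth ample hypersurface in an irreducible holomorphic symplectic manifold $X$ of dimension at least $4$. A very general leaf of the characteristic foliation is known to be Zariski dense in $Y$. We prove an Ax--Schanuel theorem for this foliation when every divisor of positive square on $X$ is ample up to sign, for instance when $X$ has Picard number one. It says that any number of dense leaves, on one or several such hypersurfaces and with arbitrary parametrizations, are as algebraically independent as possible, unless two of them are related by an isomorphism. For the proof we show that the Galois groupoid of the foliation is the full symplectic pseudogroup. We also show, for arbitrary $X$, that a finite correspondence between smooth ample hypersurfaces which respects the characteristic foliations is an isomorphism.
\end{abstract}

\section{Introduction}
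We begin by fixing the terminology. All varieties are defined over $\C$.

\begin{dfn}
A simply connected smooth projective variety $X$ is {\bf irreducible holomorphic symplectic} (IHS) if $\h^0(X,\Omega^2_X)$ is spanned by an everywhere non-degenerate form $\sigma$. We write $\dim X=2n$ and denote by $q$ the Beauville--Bogomolov form. Throughout the paper $n\geq 2$.
\end{dfn}

\begin{dfn}
Let $Y\subset X$ be a smooth connected hypersurface. The kernel of $\sigma|_Y$ is a line subbundle $F\subset T_Y$, isomorphic to $\ob_Y(-Y)$. It is called the {\bf characteristic foliation}.
\end{dfn}

The leaves of $F$ are the trajectories of a Hamiltonian system with a compact energy level, and one would like to know how transcendental they are. Hwang and Viehweg \cite{HV} proved that they are not all algebraic if $Y$ is of general type. Amerik and Campana \cite{AC} extended this to every non-uniruled $Y$, and Amerik and Guseva \cite{AG} studied the closures of the leaves in dimension four. Campana conjectured that the closure of a very general leaf is governed by the sign of $q(Y)$; see the survey \cite{AH}. His conjecture is now established.

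\begin{thm}\label{campana}
Let $Y$ be a smooth hypersurface in an IHS manifold.
\begin{enumerate}
\item If $q(Y)<0$, the leaves of $F$ are rational curves.
\item If $q(Y)=0$, a very general leaf is Zariski dense in a Lagrangian abelian variety.
\item If $q(Y)>0$, a very general leaf is Zariski dense in $Y$.
\end{enumerate}
\end{thm}

For the first case see \cite{AH}. The second is Abugaliev's theorem on vertical hypersurfaces \cite{Ab1}, combined with the nefness of $Y$ \cite{Ab2} and the recent proofs of the SYZ conjecture \cite{EM,OA}. The third is the main result of \cite{Ab2}.

Theorem \ref{campana} describes the algebraic relations satisfied by one leaf. The next problem is to find the relations between several leaves. For $q(Y)=0$ the general leaves are translates of one-parameter subgroups of abelian varieties, and the group law produces many relations. We show that for $q(Y)>0$ the situation is the opposite one.

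\begin{dfn}
We say that $X$ {\bf has no walls} if every divisor $D$ on $X$ with $q(D)>0$ is ample or anti-ample. A {\bf dense leaf germ} on $Y$ is a non-constant holomorphic germ $\gamma:(\C^m,0)\to Y$, tangent to $F$, such that the leaf through $\gamma(0)$ is Zariski dense in $Y$.
\end{dfn}

A manifold of Picard number one has no walls. This includes the very general member of every moduli space of polarized IHS manifolds, whatever the deformation type. Here is our main result.

\begin{thm}\label{main}
For $i=1,\dots,k$, let $Y_i$ be a smooth hypersurface with $q(Y_i)>0$ in an IHS manifold of dimension $2n_i$ without walls, and let $\gamma_i:(\C^m,0)\to Y_i$ be a dense leaf germ. Let $Z\subset Y_1\times\dots\times Y_k$ be the Zariski closure of the image of $\gamma=(\gamma_1,\dots,\gamma_k)$. Then
$$\dim Z\ \geq\ \sum_{i=1}^k(2n_i-2)+\rk d\gamma ,$$
unless $\gamma_j=\varphi\circ\gamma_i$ for some $i\neq j$ and some isomorphism $\varphi:Y_i\to Y_j$.
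\end{thm}

Here $\rk d\gamma$ is the generic rank of the differential. There is no assumption of genericity or of large degree on the hypersurfaces, and they may coincide. The bound is attained, for example when $\gamma$ parametrizes the product of the leaves.

For $n=2$ every non-algebraic leaf is Zariski dense (Lemma \ref{nodiv}), so the theorem applies to all transcendental leaves. The following is the special case $m=1$.

\begin{cor}
Let $Y$ be a smooth hypersurface in an IHS fourfold of Picard number one, and let $t$ be a non-constant rational function on $Y$. Let $\gamma_1(t),\dots,\gamma_k(t)$ be germs of non-algebraic leaves, parametrized by $t$ near a common value, no two of which differ by an automorphism of $Y$. Then their coordinates generate a field of transcendence degree $2k$ over $\C(t)$.
\end{cor}

Theorem \ref{main} is an analogue of the theorems of Ax \cite{Ax} for the exponential and of Pila and Tsimerman \cite{PT} for the $j$-function. Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} derived such results from a statement on flat connections with a finite-dimensional Galois group. Aslanyan \cite[Conjecture~5.1]{As} proposed a similar inequality for the first Painlev\'e equation, and Jaoui \cite{Ja} proved independence results for generic planar vector fields. Our proof has three parts.\\

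\textbf{The Galois groupoid.} A dense leaf stays dense when it is lifted to the bundle of transverse symplectic frames of any order (Theorem \ref{dense}). In the language of Malgrange \cite{Mal}, the Galois groupoid of $F$ is transversally the whole infinite-dimensional symplectic pseudogroup. As in Casale's work on the first Painlev\'e equation \cite{Ca}, a classification theorem of Cartan is used. The absence of walls is needed only in the last paragraph of the proof of Proposition \ref{irr}. We have not been able to remove it there.\\

\textbf{Correspondences.} A finite correspondence between smooth ample hypersurfaces which respects the characteristic foliations is an isomorphism (Theorem \ref{rigid}). So there is no analogue of the modular correspondences. The reason is that the restriction of the hyperk\"ahler metric to $Y$ solves an equation which involves only the transverse volume form of $F$. This part holds for all IHS manifolds.\\

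\textbf{From many leaves to two.} We adapt Ax's argument with differential forms, and the use of Goursat's lemma in \cite{BCFN}, to the Lie algebra of formal Hamiltonian vector fields. The same argument shows that the leaves in Theorem \ref{main} are also independent of a general leaf on a vertical hypersurface, and that their differential equation cannot be reduced to one of lower order (Corollaries \ref{vertical} and \ref{minimal}).

\section{Foliations and transverse frames}\label{s2}
In this section we collect the facts needed later. Let $Y$ be a smooth ample hypersurface in an IHS manifold $X$. By the Lefschetz theorems $Y$ is simply connected, $\Pic X=\Pic Y$, and $\h^i(X,\C)=\h^i(Y,\C)$ for $i<2n-1$. By the definition of $q$ and the Fujiki formula, the two linear forms
\begin{equation}\label{fujiki}
\alpha\mapsto\int_Y\alpha\,(\sigma\bar\sigma)^{n-1},\qquad \alpha\mapsto\int_Y\alpha\,[Y]^{2n-2}
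\end{equation}
on $\h^{1,1}(X)$ are positive multiples of $q(\alpha,Y)$.

The normal bundle $N=T_Y/F$ is symplectic of rank $2n-2$. The Lie derivative defines the Bott partial connection along $F$ on $N$ and on $N^*\subset\Omega_Y$. A subsheaf is {\bf invariant} if this connection preserves it. A subvariety is {\bf invariant} if it is a union of leaves. The Zariski closure of a leaf is irreducible and invariant \cite{Bon}. The next lemma is essentially \cite[Proposition~5.4]{Ab2}.

\begin{lem}\label{nodiv}
Let $M$ be a line bundle on $X$ such that $M|_Y$ has a holomorphic partial connection along $F$ outside a subset of codimension at least two. Then $q(M,Y)=0$. In particular, $Y$ has no invariant hypersurface, and $F$ has no non-constant rational first integral.
\end{lem}
\begin{proof}
The connection extends to $Y$ by Hartogs' theorem. Hence $c_1(M|_Y)$ lies in the image of $\h^1(Y,N^*)\to\h^1(Y,\Omega_Y)$. Since $\sigma^{n-1}$ generates $\det N^*$, we get $c_1(M|_Y)\,\sigma^{n-1}=0$, and so $q(M,Y)=0$. The ideal sheaf of an invariant hypersurface has a partial connection along $F$. By \eqref{fujiki} such a hypersurface would have degree zero.
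\end{proof}

\begin{lem}\label{noconn}
The bundle $N$ has no holomorphic connection.
\end{lem}
\begin{proof}
The bundle $T_X|_Y$ is filtered with quotients $\ob_Y(-Y)$, $N$ and $\ob_Y(Y)$. Therefore
$$\int_Yc_2(N)[Y]^{2n-3}=\int_Xc_2(X)[Y]^{2n-2}+\int_X[Y]^{2n}>0,$$
the first term being non-negative because $X$ has a Ricci-flat K\"ahler metric in the class $[Y]$ \cite{Yau}. A bundle with a holomorphic connection on a projective manifold has vanishing rational Chern classes \cite{At}.
\end{proof}

Let $V=\C^{2n-2}$ with its standard symplectic form $\sigma_0$. Let $\fh$ be the Lie algebra of formal Hamiltonian vector fields on $V$, that is, of formal power series modulo constants with the Poisson bracket. Let $\fh^l$ consist of the vector fields with zero $l$-jet at the origin, and put $\fh^{-1}=\fh$. Then $\fh^l/\fh^{l+1}=S^{l+2}V^*$ is an irreducible $\Sp(V)$-module. Put $\fh^\vee=\bigcup_l(\fh/\fh^l)^*$. Thus $\fh$ is the full dual of $\fh^\vee$, and $(\fh/\fh^0)^*=V^*$. The following is classical.

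\begin{lem}\label{simple}
The Lie algebra $\fh$ is simple. A proper subalgebra containing some $\fh^l$ is contained in $\fh^0$.
\end{lem}
\begin{proof}
Let $u\notin\fh^0$. For $l\geq0$ the map $S^{l+2}V^*\to S^{l+1}V^*$ induced by $[u,\cdot\,]$ is a non-zero directional derivative, so it is surjective. By completeness $[u,\fh^l]=\fh^{l-1}$. This gives the second statement, and shows that an ideal containing $u$ equals $\fh$. Every non-zero ideal contains such a $u$, as one sees by taking brackets with constant vector fields.
\end{proof}

\begin{dfn}
A {\bf transverse chart} at $y\in Y$ is a holomorphic germ $z:(Y,y)\to(V,0)$ with $z^*\sigma_0=\sigma|_Y$. The $l$-jets of transverse charts form the {\bf bundle of transverse frames} $R_l\to Y$.
\end{dfn}

Transverse charts exist by Darboux's theorem. The bundle $R_l$ is principal under the connected linear algebraic group $G_l$ of $l$-jets of symplectomorphisms of $(V,0)$. The Lie algebra of $G_l$ is $\fh^0/\fh^l$, and $G_1=\Sp(V)$. A transverse chart at $y$ is also a transverse chart at the nearby points of the local leaf. This lifts $F$ to a $G_l$-invariant foliation $F_l$ of rank one on $R_l$.

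The frame bundles carry the canonical $\fh$-valued form $\theta$ (see \cite{BR}). A path of charts can be written as $z_t=g_t\circ z_0$ with local symplectomorphisms $g_t$ of $V$, and $\theta$ sends its velocity at $t=0$ to $-\dot g_0$. For $a\in\fh^\vee$ we obtain a $1$-form $\theta(a)$ on $R_l$ for all large $l$. These forms have the following standard properties.
\begin{itemize}
\item If $a\neq0$, then $\theta(a)\neq0$. The forms $\theta(a)$ with $a\in V^*$ generate the pull-back of $N^*$.
\item The forms $\theta(a)$ and $d\theta(a)$ are annihilated by contraction with $F_l$.
\item Define $\delta:\fh^\vee\to\Lambda^2\fh^\vee$ by $\delta a(u,w)=-a([u,w])$. Then the Maurer--Cartan equation holds:
\begin{equation}\label{MC}
d\theta(a)=(\Lambda^2\theta)(\delta a).
\end{equation}
\end{itemize}
The bundle $R_l$ is algebraic. The foliation $F_l$ and the truncations of $\theta$ are equivariant, so they are given by holomorphic sections of algebraic vector bundles on $Y$. They are therefore algebraic by GAGA.

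\section{Holonomy of an ample hypersurface}\label{s3}
This section is devoted to the following strengthening of the third case of Theorem \ref{campana}.

\begin{thm}\label{dense}
Let $Y$ be a smooth ample hypersurface in an IHS manifold without walls. Then for every $l\geq1$, each leaf of $F_l$ lying over a Zariski dense leaf of $F$ is Zariski dense in $R_l$.
\end{thm}

We use two known results. The first is Verbitsky's vanishing theorem.

\begin{thm}[\cite{Ve}]\label{verb}
Let $L$ be a line bundle on $X$ with $q(L,\omega)<0$ for some K\"ahler class $\omega$. Then $\h^i(X,\Omega_X^p\otimes L)=0$ for all $p$ and all $i<n$.
\end{thm}

This is stated in \cite{Ve} for $p=0$, and the proof covers every $p$. Indeed, it rests on the identity $\Delta_{\bar\partial}=\Delta_{\bar\partial_J}+[\Lambda_{\bar\sigma},\Theta_+]$, which is proved there for $(0,i)$-forms with values in any Hermitian holomorphic bundle. Here $\Delta_{\bar\partial_J}\geq0$, and $\Theta_+$ is the component of the curvature orthogonal to the $SU(2)$-invariant forms. Take the hyperk\"ahler metric in the class $\omega$, and a metric with harmonic curvature on $L$. The curvature of $\Omega^p_X$ is $SU(2)$-invariant, so it does not contribute to $\Theta_+$. The last term of the identity is thus the same positive multiple of $n-i$ as for $p=0$.

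The second result is a consequence of Cartan's classification, as completed by Kobayashi and Nagano.

\begin{thm}[\cite{KNa}]\label{cartan}
Let $\fk\subset\mathfrak{gl}(V)$ be a complex Lie algebra which acts irreducibly and does not contain the identity. Unless $\fk$ is the special linear algebra or a symplectic algebra of $V$, the skew-symmetrization map $V^*\otimes\fk\to\Lambda^2V^*\otimes V$ is injective.
\end{thm}

\begin{prop}\label{irr}
Under the assumptions of Theorem \ref{dense}, the bundle $N^*$ has no invariant subsheaf of rank $p$ with $0<p<2n-2$.
\end{prop}
\begin{proof}
Let $A$ be such a subsheaf. We may assume that it is saturated. Replacing it by its symplectic orthogonal if necessary, we may also assume that $p\leq n-1$. Write $\det A=\ob_Y(M)$ with $M$ a divisor on $X$. By Lemma \ref{nodiv} we have $q(M,Y)=0$. The inclusion of $A$ gives a non-zero decomposable form $\eta\in\h^0(Y,\Omega^p_Y(-M))$.

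If $M$ is trivial, then $p$ is even and $\eta$ is a multiple of $\sigma^{p/2}|_Y$ by the Lefschetz theorem. The kernel of this form is $F$, whereas the kernel of a decomposable $p$-form has rank $2n-1-p\geq2$. So $M$ is non-trivial, and $q(M)<0$.

For small $\varepsilon>0$ the class $\omega=Y-\varepsilon M$ is ample, and $q(bY+M,\omega)>0$ for all $b\geq0$. By Theorem \ref{verb},
\begin{equation}\label{van}
\h^i(X,\Omega_X^a(-bY-M))=0\qquad\text{for } i<n\text{ and } a,b\geq0 .
\end{equation}
Hence the restrictions of these bundles to $Y$ have no cohomology in degrees $i\leq n-2$. Using the exact sequences
\begin{equation}\label{conormal}
0\to\Omega_Y^{a-1}(-Y)\to\Omega_X^a|_Y\to\Omega_Y^a\to0,
\end{equation}
and \eqref{van} for the last arrow, we obtain injections
\begin{multline*}
\h^0(Y,\Omega_Y^p(-M))\hookrightarrow\h^1(Y,\Omega_Y^{p-1}(-Y-M))\hookrightarrow\cdots\\
\hookrightarrow\h^p(Y,\ob_Y(-pY-M))\hookrightarrow\h^{p+1}(X,\ob_X(-(p+1)Y-M)).
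\end{multline*}
By \eqref{van} again, this forces $p=n-1$ and $\h^n(X,\ob_X(-nY-M))\neq0$.

By \eqref{conormal} we can view $\eta$ as a section of $\Omega_X^n(Y-M)|_Y$. It extends to $X$, because $\h^1(X,\Omega^n_X(-M))=0$. The case $i=0$ of Theorem \ref{verb} now gives $q(Y-M,\omega')\geq0$ for every ample class $\omega'$.

Since $X$ has no walls, its ample cone is the positive cone of $\Pic X\otimes\mathbb R$, which is self-dual. Thus $q(Y)+q(M)=q(Y-M)\geq0$. It follows that $q(nY+M)=n^2q(Y)+q(M)>0$. As $q(nY+M,Y)>0$, the divisor $nY+M$ is ample. The non-vanishing found above contradicts the Kodaira vanishing theorem.
\end{proof}

Fix a Zariski dense leaf $L$ of $F$ and a transverse chart at a point of $L$. Let $L_l$ be the leaf of $F_l$ through the $l$-jet of this chart. Let $P_l\subset R_l$ be its Zariski closure, and let $\Gamma_l\subset G_l$ be the stabilizer of $P_l$.

\begin{lem}\label{reduction}
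Over a dense Zariski open subset of $Y$, the variety $P_l$ is a principal $\Gamma_l$-bundle. If $\Gamma_l$ is reductive, this holds over the whole of $Y$.
\end{lem}
\begin{proof}
The leaf $L_l$ maps onto $L$. So a point of $P_l$ over $L$ has the form $xg$ with $x\in L_l$ and $g\in G_l$. Since $P_l$ is invariant, it contains the leaf $L_lg$. Hence $P_lg\subset P_l$, and $g\in\Gamma_l$. Thus the irreducible subvariety $P_l/\Gamma_l\subset R_l/\Gamma_l$ has exactly one point over each point of the dense set $L$. It is therefore the closure of a rational section $\tau$ of $R_l/\Gamma_l\to Y$.

If $\Gamma_l$ is reductive, then $G_l/\Gamma_l$ is affine and embeds as a closed orbit in a representation of $G_l$. So $\tau$ becomes a rational section of the associated vector bundle, and it is flat along $F$. Differentiation along $F$ would raise the order of a pole on a non-invariant hypersurface. By Lemma \ref{nodiv}, $\tau$ has no poles. Since the orbit is closed, $\tau$ is a regular section of $R_l/\Gamma_l$, and $P_l$ is the preimage of $\tau(Y)$.
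\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
It is enough to show that $\Gamma_l=G_l$. The maps $P_{l+1}\to P_l$ are dominant, so the image of $\Gamma_{l+1}$ in $G_l$ is $\Gamma_l$.

Let $l=1$. A subspace of $V$ preserved by $\Gamma_1$ defines an invariant subsheaf of $N\cong N^*$. By Proposition \ref{irr} the group $\Gamma_1$ acts irreducibly, and so it is reductive. By Lemma \ref{reduction}, $P_1$ is a principal $\Gamma_1$-bundle over $Y$. As $P_1$ is connected and $Y$ is simply connected, $\Gamma_1$ is connected. Hence its Lie algebra $\fk\subset\mathfrak{sp}(V)$ acts irreducibly.

Suppose that $\fk\neq\mathfrak{sp}(V)$. By Theorem \ref{cartan}, $V^*\otimes\fk$ embeds in $\Lambda^2V^*\otimes V$. Choose a $\Gamma_1$-invariant complement $C$. Since $P_1$ is invariant, it defines a holomorphic $\Gamma_1$-structure on each local leaf space of $F$. This structure has exactly one holomorphic connection with torsion in $C$. By uniqueness, the pull-backs of these connections glue to a holomorphic connection on $N$. This contradicts Lemma \ref{noconn}, so $\Gamma_1=G_1$.

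Let $l=2$. We have $G_2=\Sp(V)\ltimes S^3V^*$, and $\Gamma_2\cap S^3V^*$ is a subrepresentation of $S^3V^*$. If it is zero, then $\Gamma_2$ is a Levi subgroup, so it is conjugate to $\Sp(V)$. Lemma \ref{reduction} then gives an $F$-invariant regular section of $R_2/\Sp(V)$. Such a section is a compatible system of torsion-free symplectic connections on the local leaf spaces. This again contradicts Lemma \ref{noconn}, so $\Gamma_2=G_2$.

Let $l>2$. The Lie algebra of $\Gamma_l$ surjects onto $\fh^0/\fh^2$. For $j\geq3$ the Poisson brackets $\{S^3V^*,S^jV^*\}$ span a non-zero subrepresentation of $S^{j+1}V^*$, and hence all of it. So any lifts of $\fh^1/\fh^2$ generate $\fh^1/\fh^l$, and $\Gamma_l=G_l$.
\end{proof}

\section{Correspondences between ample hypersurfaces}\label{s4}
Next we rule out non-trivial correspondences between characteristic foliations. No assumption on walls is made in this section.

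\begin{thm}\label{rigid}
Let $Y_1$ and $Y_2$ be smooth ample hypersurfaces in IHS manifolds. Let $W$ be a smooth projective variety with generically finite surjective morphisms $p_i:W\to Y_i$. Assume that the pull-backs of the two characteristic foliations agree at a general point of $W$. Then $p_2=\varphi\circ p_1$ for an isomorphism $\varphi:Y_1\to Y_2$.
\end{thm}

First consider one smooth ample hypersurface $Y\subset X$, and put $e=\dim Y=2n-1$. The Ricci-flat K\"ahler metric in the class $[Y]$ has holonomy the compact group $\Sp(n)$, and $\sigma$ is parallel \cite{Yau,Be}. This metric is real analytic, because its local potentials solve an analytic elliptic equation. Multiply it by a constant so that its K\"ahler form $\omega$ satisfies
$$\omega=\sqrt{-1}\sum_{j=1}^{2n}dz_j\wedge d\bar z_j,\qquad\sigma=\sum_{j=1}^ndz_{2j-1}\wedge dz_{2j}$$
in suitable linear coordinates on each tangent space of $X$. From now on $\omega$ and $\sigma$ denote the restrictions to $Y$. Put
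$$\Lambda=\frac{(\sigma\wedge\bar\sigma)^{n-1}}{((n-1)!)^2}.$$

\begin{lem}\label{equation}
We have $\omega^e=e!\,\omega\wedge\Lambda$ at every point of $Y$, and $[\omega]^{e-1}=e!\,[\Lambda]$ in $\h^{2e-2}(Y,\mathbb R)$.
\end{lem}
\begin{proof}
The group $\Sp(n)$ acts transitively on complex hyperplanes. So we can choose the coordinates above in such a way that $T_Y=\{dz_{2n}=0\}$ at a given point. Then $\Lambda=\prod_{j=1}^{2n-2}\sqrt{-1}\,dz_j\wedge d\bar z_j$, which gives the first equality. To check the second, pair both sides with $\h^{1,1}(Y)=\h^{1,1}(X)$. By \eqref{fujiki} both vanish on the $q$-orthogonal of $Y$, and by the first equality they agree on $[\omega]$.
\end{proof}

Let $v$ be a local holomorphic generator of $F$. A positive $(1,1)$-form $\alpha$ can be written uniquely as
\begin{equation}\label{split}
\alpha=\sqrt{-1}\,a\,\xi\wedge\bar\xi+h ,
\end{equation}
where $a>0$, $\xi$ is a $(1,0)$-form with $\xi(v)=1$, and $h$ is a positive $(1,1)$-form on $N$. The form $h$ does not depend on $v$. The kernel of $\xi$ is the orthogonal complement of $F$, and we call it the {\bf horizontal distribution}. If $\det h$ is computed with respect to $\Lambda$, then
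\begin{equation}\label{det}
\alpha^e=e!\,(\det h)\,\alpha\wedge\Lambda .
\end{equation}
Lemma \ref{equation} says that $\det h=1$ for $\alpha=\omega$.

\begin{lem}\label{nonint}
The horizontal distribution of $\omega$, viewed as a real distribution of codimension two, is not integrable on any non-empty open subset of $Y$.
\end{lem}
\begin{proof}
Suppose that it is integrable on an open set $U$, and write $\omega$ as in \eqref{split}. On $U$ the forms $d\xi$ and $d\bar\xi$ vanish on pairs of horizontal vectors. Hence $dh=-d(\sqrt{-1}\,a\,\xi\wedge\bar\xi)$ vanishes on every triple containing two horizontal vectors. It also vanishes on the triples $(v,\bar v,w)$, because $v$ and $\bar v$ commute and lie in the kernel of $h$. Thus $dh=0$ on $U$.

The form $h$ is real analytic on $Y$, so it is closed everywhere. By Lemma \ref{equation},
$$\int_Yh\wedge\omega^{e-1}=e!\int_Yh\wedge\Lambda .$$
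The left side is positive. The right side is zero, since $h$ is a form on $N$ and $\Lambda$ has top degree on $N$.
\end{proof}

The remaining argument is in the spirit of Calabi's uniqueness theorem.

\begin{proof}[Proof of Theorem \ref{rigid}]
Both hypersurfaces have dimension $e=2n-1$. Since the foliations agree, $p_2^*\sigma_2^{n-1}=f\,p_1^*\sigma_1^{n-1}$ for a rational function $f$ on $W$. Both forms are closed, so $f$ is a first integral. The coefficients of its minimal polynomial over $\C(Y_1)$ are first integrals too, and they are constant by Lemma \ref{nodiv}. Hence $f$ is constant, and after rescaling $\sigma_2$ we have $f=1$.

Define $\omega_i$ and $\Lambda_i$ on $Y_i$ as above. Put $\alpha_i=p_i^*\omega_i$ and $\Lambda=p_1^*\Lambda_1=p_2^*\Lambda_2$. By Lemma \ref{equation} we have $[\alpha_1]^{e-1}=[\alpha_2]^{e-1}$. So the positive numbers $s_j=\int_W\alpha_1^j\wedge\alpha_2^{e-j}$ satisfy $s_e=s_1$ and $s_{e-1}=s_0$. By the Khovanskii--Teissier inequalities for nef classes \cite[Section~1.6]{La}, the ratios $s_{j+1}/s_j$ do not increase with $j$. The first and the last ratio are equal, so all of them are equal. Since $s_e=s_1$, their common value is one. Thus all the $s_j$ coincide, and $\alpha=(\alpha_1+\alpha_2)/2$ satisfies
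\begin{equation}\label{integral}
\int_W\alpha^e=\frac{s_0+s_e}{2}=e!\int_W\alpha\wedge\Lambda .
\end{equation}

Let $W^o\subset W$ be the open set where both $p_1$ and $p_2$ are \'etale. On $W^o$ decompose $\alpha_1$, $\alpha_2$ and $\alpha$ as in \eqref{split}, with the same $v$. Completing the square, we find
$$h=\frac{h_1+h_2}{2}+\frac{a_1a_2}{2(a_1+a_2)}\sqrt{-1}\,(\xi_1-\xi_2)\wedge\overline{(\xi_1-\xi_2)} .$$
We have $\det h_1=\det h_2=1$, and $\log\det$ is strictly concave on positive Hermitian forms. Therefore $\det h\geq1$, with equality only if $h_1=h_2$ and $\xi_1=\xi_2$. By \eqref{det} and \eqref{integral}, equality holds at every point of $W^o$. Consequently
$$\alpha_1-\alpha_2=\sqrt{-1}\,(a_1-a_2)\,\xi_1\wedge\bar\xi_1 .$$
Where $a_1\neq a_2$, the horizontal distribution of $\alpha_1$ is the kernel of this closed form, so it is integrable. This is impossible by Lemma \ref{nonint}. Hence $\alpha_1=\alpha_2$.

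Thus a local branch of $p_2\circ p_1^{-1}$ is a holomorphic isometry. An isometry between connected open subsets of two complete, simply connected, real analytic Riemannian manifolds extends to a global isometry \cite[Chapter~VI, \S6]{KNo}. Let $\varphi:Y_1\to Y_2$ be this extension. It is real analytic. By analytic continuation it is holomorphic and satisfies $p_2=\varphi\circ p_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}
It remains to combine Theorems \ref{dense} and \ref{rigid}. We keep the notation of Theorem \ref{main}. The hypersurfaces $Y_i$ are ample, and the objects attached to $Y_i$ in Section \ref{s2} get the index $i$.

Let $\cM$ be the field of meromorphic germs on $(\C^m,0)$, with the partial derivatives $\partial_1,\dots,\partial_m$. Let $\Omega_{\cM/\C}$ be its module of K\"ahler differentials as an abstract field, and let $\iota_j$ be the contraction with $\partial_j$. For a subfield $\C\subset E\subset\cM$, the map $\cM\otimes_E\Omega_{E/\C}\to\Omega_{\cM/\C}$ is injective. Its image $\cM\,dE$ has dimension equal to the transcendence degree of $E$, and its cokernel is $\Omega_{\cM/E}$. We call $\eta\in\Omega_{\cM/\C}$ {\bf basic} if $\iota_j\eta=0$ and $\iota_jd\eta=0$ for all $j$. The following observation is due to Ax \cite{Ax}.

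\begin{lem}\label{ax}
Let $E$ be stable under all the $\partial_j$. If the images of some basic forms in $\Omega_{\cM/E}$ are linearly dependent over $\cM$, then they are linearly dependent over $\C$.
\end{lem}
\begin{proof}
The Lie derivative $\iota_jd+d\iota_j$ kills basic forms and preserves $\cM\,dE$. Take a shortest relation $\sum f_s\eta_s=0$ in $\Omega_{\cM/E}$, with one coefficient equal to $1$. The Lie derivative turns it into the shorter relation $\sum(\partial_jf_s)\eta_s=0$. So $\partial_jf_s=0$ for all $j$ and $s$.
\end{proof}

Choose a transverse chart at $\gamma_i(0)$. Its jets at the points $\gamma_i(t)$ lift $\gamma_i$ to compatible germs $(\C^m,0)\to R_l(Y_i)$, tangent to the lifted foliations. Since $\gamma_i$ is not constant, the image of each lift contains an open piece of a leaf. By Theorem \ref{dense} this image is Zariski dense. So we get embeddings of the function fields $\C(R_l(Y_i))$ in $\cM$, and the canonical forms give \emph{injective} $\C$-linear maps
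$$\theta_i:\fh_i^\vee\to\Omega_{\cM/\C}.$$
Their values are basic. The $\cM$-span of $\theta_i(V_i^*)$ is the $\cM$-span of the rational sections of $N_i^*$, and we denote it by $\mathcal N_i$. Put $\fa=\prod_i\fh_i$, $\fa^\vee=\bigoplus_i\fh_i^\vee$ and $\theta=\sum_i\theta_i$.

\begin{lem}\label{subalg}
Let $E$ be stable under all the $\partial_j$, and let $J_E$ be the kernel of the map $\fa^\vee\to\Omega_{\cM/E}$ induced by $\theta$. Then the annihilator $\fg_E\subset\fa$ of $J_E$ is a Lie subalgebra.
\end{lem}
\begin{proof}
By Lemma \ref{ax} the map $\cM\otimes_\C(\fa^\vee/J_E)\to\Omega_{\cM/E}$ is injective, and so is its exterior square. If $a\in J_E$, then $d\theta(a)=0$ in $\Lambda^2\Omega_{\cM/E}$. By \eqref{MC} the image of $\delta a$ in $\Lambda^2(\fa^\vee/J_E)$ is zero. This means that $a([u,w])=0$ for all $u,w\in\fg_E$.
\end{proof}

Write $J=J_\C$ and $\fg=\fg_\C$. Theorem \ref{main} follows from the next two propositions.

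\begin{prop}\label{case1}
If $J=0$, then $\dim Z\geq\sum_i(2n_i-2)+\rk d\gamma$.
\end{prop}
\begin{proof}
By Lemma \ref{ax} the sum of the spaces $\mathcal N_i$ is direct, so it has dimension $\sum_i(2n_i-2)$. It lies in the kernel of the map
$$(\iota_1,\dots,\iota_m):\cM\,d\C(Z)\to\cM^m .$$
The source of this map has dimension $\dim Z$, and its rank is $\rk d\gamma$.
\end{proof}

\begin{prop}\label{case2}
If $J\neq0$, then $\gamma_j=\varphi\circ\gamma_i$ for some $i\neq j$ and some isomorphism $\varphi:Y_i\to Y_j$.
\end{prop}
\begin{proof}
For a set of indices $I$, let $\fg_I$ be the projection of $\fg$ to $\fa_I=\prod_{i\in I}\fh_i$. It is the annihilator of $J_I=J\cap\bigoplus_{i\in I}\fh_i^\vee$. Choose a minimal $I$ with $\fg_I\neq\fa_I$. Each $\theta_i$ is injective, so $\fg$ surjects onto each $\fh_i$, and $|I|\geq2$.

Fix $j\in I$. The projection $\fg_I\to\fa_{I\setminus\{j\}}$ is surjective, and its kernel is a proper ideal of $\fh_j$. This kernel is zero by Lemma \ref{simple}. Hence $\fg_I$ is the graph of a surjective homomorphism $\psi:\fa_{I\setminus\{j\}}\to\fh_j$. The images of the factors are commuting ideals of the simple algebra $\fh_j$, so exactly one of them is non-zero. By minimality $I=\{i,j\}$, and $\psi:\fh_i\to\fh_j$ is an isomorphism.

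Dually, both $\fh_i^\vee$ and $\fh_j^\vee$ map isomorphically onto $(\fh_i^\vee\oplus\fh_j^\vee)/J_I$. So $\psi$ is the transpose of an isomorphism $\psi^\vee:\fh_j^\vee\to\fh_i^\vee$ with $\theta_j=\theta_i\circ\psi^\vee$. The proper subalgebra $\psi^{-1}(\fh_j^0)$ is the annihilator of the finite-dimensional space $\psi^\vee(V_j^*)$, so it contains some $\fh_i^l$. By Lemma \ref{simple} it lies in $\fh_i^0$, and by symmetry it equals $\fh_i^0$. Therefore $\psi^\vee(V_j^*)=V_i^*$, which gives $\mathcal N_i=\mathcal N_j$. In particular $n_i=n_j$, and we call this number $n$.

Let $W\subset Y_i\times Y_j$ be the Zariski closure of the image of $(\gamma_i,\gamma_j)$. It is irreducible and dominates both factors. The equality $\mathcal N_i=\mathcal N_j$ means that at a general point of $W$ the surjections $T_W\to N_i$ and $T_W\to N_j$ have the same kernel. This kernel lies in $F_i\oplus F_j$, so $\dim W$ is $2n-1$ or $2n$. In the second case $T_W$ contains $0\oplus F_j$. The general fibers of $W\to Y_i$ then give algebraic leaves through the general point of $Y_j$, contrary to Theorem \ref{campana}.

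So $W$ is generically finite over both factors, and the two foliations agree on it. By Theorem \ref{rigid}, applied to a resolution of singularities, $W$ is the graph of an isomorphism.
\end{proof}

We end with two further consequences of the argument. The first allows one to add a very general leaf on a vertical hypersurface. By \cite{Ab1}, such a leaf is a translate of a Zariski dense one-parameter subgroup of an abelian variety.

\begin{cor}\label{vertical}
In Theorem \ref{main}, assume that no two of the $\gamma_i$ are related by an isomorphism. Let $\gamma_0:(\C^m,0)\to A$ be a non-constant germ in a translate of a Zariski dense one-parameter subgroup of an abelian variety $A$. Then the Zariski closure of the image of $(\gamma_0,\gamma)$ has dimension at least
$$(\dim A-1)+\sum_i(2n_i-2)+\rk d(\gamma_0,\gamma).$$
\end{cor}
\begin{proof}
We have $J=0$ by Proposition \ref{case2}. The holomorphic $1$-forms on $A$ which vanish on the subgroup give a space $B\subset\Omega_{\cM/\C}$ of closed basic forms, of dimension $\dim A-1$. Suppose that $\theta(a)\in B$. Then $d\theta(a)=0$, so $\delta a=0$ by \eqref{MC} and Lemma \ref{ax}. Since $[\fa,\fa]=\fa$, we get $a=0$. By Lemma \ref{ax} the sum $\cM B+\sum_i\mathcal N_i$ is direct, and we conclude as in Proposition \ref{case1}.
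\end{proof}

The second says that adjoining solutions of other algebraic differential equations never lowers the order of the equation of a dense leaf, unless the leaf becomes algebraic over them.

\begin{cor}\label{minimal}
Let $\gamma:(\C,0)\to Y$ be a dense leaf germ on a smooth ample hypersurface in an IHS manifold without walls. Let $\C\subset E\subset\cM$ be a differential subfield of finite transcendence degree which contains $t\circ\gamma$ for some non-constant $t\in\C(Y)$. Then the transcendence degree of $E(\gamma)$ over $E$ is either $0$ or $2n-2$.
\end{cor}
\begin{proof}
We use the notation above with $k=1$. The transcendence degree is at most $2n-2$, because $t\circ\gamma\in E$. If $J_E=0$, then $\mathcal N_1$ injects into $\Omega_{\cM/E}$ by Lemma \ref{ax}, and equality holds.

Suppose that $J_E\neq0$. By Lemma \ref{ax} for the subfield $\C$, the space $\cM\otimes_\C J_E$ embeds in $\cM\,dE$. So $J_E$ is finite-dimensional, and $\fg_E$ contains some $\fh^l$. By Lemmas \ref{subalg} and \ref{simple} we have $\fg_E\subset\fh^0$, that is, $V^*\subset J_E$. Hence $\mathcal N_1$ and $d(t\circ\gamma)$ vanish in $\Omega_{\cM/E}$. They span $\cM\,d\C(Y)$, since $t$ is not a first integral. So $E(\gamma)$ is algebraic over $E$.
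\end{proof}

\end{document}
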